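\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bD{\mathbb{D}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}

\begin{document}

\title{The hyperbolic Anderson model with fractional noise of arbitrary Hurst indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when the wave equation on $\bR^d$ with multiplicative fractional noise has a square-integrable Skorohod solution. In every dimension, and for all Hurst indices $H_0$ (in time) and $H_1,\ldots,H_d$ (in space) in $(0,1)$, this happens if and only if $H_0+\cdots+H_d>d-1/2$ and $H_0+\min_{k\geq1}H_k>3/4$. In particular, the noise may be rough in time, in space, or in both. Throughout this range, we obtain upper and lower bounds for the moments, with matching exponents. The proofs rest on the harmonizable representation of the noise, introduced by Balan for additive equations, and use no positivity of the covariance or of the Green function.
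\end{abstract}

\section{Introduction}

The wave equation in a random potential,
\begin{equation}\label{ham}
\frac{\partial^2u}{\partial t^2}=\Delta u+u\dot X\quad(t>0,\ x\in\bR^d),\qquad u(0,\cdot)=1,\quad\frac{\partial u}{\partial t}(0,\cdot)=0,
\end{equation}
is known as the {\em hyperbolic Anderson model}. Here the noise $\dot X$ is Gaussian, and the product is taken in the Skorohod (or Wick) sense. The basic example of such a noise is the mixed derivative of a fractional Brownian sheet, with index $H_0$ in time and indices $H_1,\ldots,H_d$ in space. The first two questions about (\ref{ham}) are for which indices it has a square-integrable solution, and how fast the moments of this solution grow.

Most of the theory concerns indices which are at least $1/2$, so that the covariance of the noise is non-negative. In this case Dalang's condition is sufficient for existence in any dimension (see \cite{BS17}). For $d\leq3$, a necessary and sufficient condition was found by Chen, Deya, Song and Tindel \cite{CDST}. The growth of the moments was studied in \cite{DM09}, \cite{BC16} and \cite{HW24}.

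When an index is smaller than $1/2$, the covariance is no longer a measure, and the noise is called {\em rough}. For $d=1$ and $H_0=1/2$, the equation was solved for $H_1>1/4$ in \cite{BJQ15}, \cite{BJQ17}. The same range of $H_1$ was treated for $H_0>1/2$ in \cite{SSX20}. In \cite{BJQ17} and \cite{SSX20}, the lower bounds for the moments come from the second moment. Recently, Wang, Xia and Zheng \cite{WXZ26} went below $H_1=1/4$ for noise which does not depend on time. The preprint \cite{P26} gives a sharp condition for additive equations with fractional noise, and notes that it is necessary in the multiplicative case. Noise which is rough in time has been studied for the parabolic Anderson model (see \cite{HN09}, \cite{C20}), where a Feynman-Kac formula is available. To the best of our knowledge, the solvability of (\ref{ham}) has remained open for $H_0<1/2$, and the exact range for $H_0>1/2>H_1$ has not been known even for $d=1$.

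For equations with additive noise, Balan \cite{B11} removed the restriction $H_0\geq1/2$ by representing the noise as an integral with respect to a random measure with orthogonal increments in both frequency variables. Existence is then decided by a single non-negative integral: the squared modulus of the space-time Fourier transform of the Green function, integrated against the spectral measure. The sign of the covariance plays no role.

Our aim is to carry this idea over to all the Wiener chaoses of (\ref{ham}). We prove that, for any $d\geq1$ and any $H_0,\ldots,H_d\in(0,1)$, a solution exists if and only if
\begin{equation}\label{cond-H}
\sum_{k=0}^dH_k>d-\frac12\qquad\mbox{and}\qquad H_0+\min_{1\leq k\leq d}H_k>\frac34.
\end{equation}
The first inequality is the condition of \cite{B11} for the additive equation. The second one is due to pairs of nearly opposite frequencies close to the light cone, and reduces to $H_1>1/4$ when $d=1$ and $H_0=1/2$.

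We also find the order of the moments whenever a solution exists. Let $\alpha=\sum_{k=0}^d(2-2H_k)$ and $\beta=\sum_{k=1}^d(2-2H_k)$. If $p\geq2$ and $pt^{4-\alpha}$ is large, then
\begin{equation}\label{mom-intro}
\log E|u(t,x)|^p\asymp\left\{
\begin{array}{ll}
p^{\frac{5-\alpha}{4-\alpha}}\,t&\mbox{if }H_0\leq1/2,\\[1mm]
p^{\frac{4-\beta}{3-\beta}}\,t^{\frac{4-\alpha}{3-\beta}}&\mbox{if }H_0\geq1/2.
\end{array}\right.
\end{equation}
The second line has the exponents of \cite{BC16}, now without Dalang's condition or positivity. The first line shows that the power of $t$ stops decreasing at $H_0=1/2$. Both results are proved for a class of spectral measures which also contains the Riesz kernels. We do not identify the constants in (\ref{mom-intro}), and we do not treat the Stratonovich equation.

After a Fourier transform in all variables, the norm of the $n$-th kernel is expressed through the $n$-th power of one positive operator on the frequency space $\bR^{d+1}$. The usual way to iterate such an operator is to take a supremum over the incoming frequency. For rough noise this supremum may be infinite. Our main step is the construction of a weight which the operator preserves, up to a constant, in the whole range (\ref{cond-H}).

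Several auxiliary ideas come from elsewhere. The combination of a Laplace transform with scaling appears in \cite{BCC22} and \cite{CDST}. The second chaos was used as an obstruction for the parabolic model in \cite{LHW22}. Sorting frequencies by their distance to the light cone is familiar from the Fourier restriction norm method (see \cite{CLO26} for a stochastic version). Lower bounds for moments through a shift of the noise are a standard device in the parabolic case. Exponential growth of waves in a time-periodic potential, which is responsible for the first line of (\ref{mom-intro}), was exhibited in \cite{CPR09}. We need a potential of zero mean in time, and we construct one explicitly.

Section \ref{sec-back} describes the noise and recalls some facts on Wiener chaos. Section \ref{sec-eq} defines the solution and computes its kernels. The existence criterion is proved in Section \ref{sec-exist}, and the moment bounds in Section \ref{sec-mom}. Two appendices contain the deterministic inequalities used in these sections.

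The following notation is used throughout. The Fourier transform is $\cF\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)dx$, and $\cD(\bR^n)$ is the space of real-valued smooth functions with compact support. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $a^+=\max(a,0)$ and $a\wedge b=\min(a,b)$. Unless otherwise indicated, the positive constants $c,C$ depend only on the parameters of the noise. They may change from line to line, and $A\asymp B$ means $cB\leq A\leq CB$.

\section{Background}\label{sec-back}

Let $d_0=1$ and $d=d_1+\cdots+d_m$. We split a frequency $\zeta=(\tau,\xi)\in\bR^{d+1}$ into blocks $\zeta^{(k)}\in\bR^{d_k}$, $0\leq k\leq m$, with $\zeta^{(0)}=\tau$. Fix numbers $\alpha_k\in(0,2d_k)$, and set
$$\alpha=\sum_{k=0}^m\alpha_k,\qquad b_k=\alpha_k-d_k,\qquad q(\zeta)=\prod_{k=0}^m|\zeta^{(k)}|^{b_k},\qquad\Pi(d\zeta)=q(\zeta)d\zeta.$$
Since $|b_k|<d_k$, both $q$ and $1/q$ are densities of tempered measures. Moreover, $\Pi(rA)=r^\alpha\Pi(A)$ for $r>0$. We write $\Pi(d\tau,d\xi)=|\tau|^{\alpha_0-1}d\tau\,\mu(d\xi)$.

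Let $\cH$ be the real Hilbert space of complex-valued functions $h\in L^2(\Pi)$ with $h(-\zeta)=\overline{h(\zeta)}$. Let $\{\cM(h);h\in\cH\}$ be an isonormal Gaussian process, which generates the $\sigma$-field of the probability space. Thus $\cM(h)$ is the integral of $h$ with respect to a complex Gaussian measure with orthogonal increments and control measure $\Pi$.

\begin{definition}
{\rm Following \cite{B11}, we call $X(\varphi)=\cM(\cF\varphi)$, $\varphi\in\cD(\bR^{d+1})$, the (Gaussian) {\em harmonizable noise} with spectral measure $\Pi$.}
\end{definition}

A constant factor in $\Pi$ would only change the constants below, and we ignore such factors in the examples.

\begin{example}\label{ex-sheet}
{\rm If $m=d$ and $\alpha_k=2-2H_k$ with $H_k\in(0,1)$, then $X$ is the mixed derivative of the fractional Brownian sheet with indices $H_0,\ldots,H_d$.}
\end{example}

\begin{example}\label{ex-Riesz}
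{\rm Let $m=1$, $\alpha_0=2-2H_0$ and $\alpha_1=\beta$. Then $X$ is fractional in time with index $H_0$. Its spatial covariance is the Riesz kernel $|x|^{-\beta}$ if $\beta<d$. It is white in space if $\beta=d$.}
\end{example}

We denote by $\|\cdot\|$ the norm of $L^2(\Pi^n)$, with the value $\infty$ allowed, and by $\tilde g$ the symmetrization of a function $g(\zeta_1,\ldots,\zeta_n)$. The facts in the rest of this section can be found in Chapter 1 of \cite{N06}.

Every $Y\in L^2(\Omega)$ has a unique expansion $Y=\sum_{n\geq0}I_n(f_n)$ in multiple integrals, with symmetric $f_n\in\cH^{\otimes n}$, and $E(Y^2)=\sum_nn!\|f_n\|^2$. The law of $Y$ is unchanged if each $f_n$ is replaced by $O^{\otimes n}f_n$, for an orthogonal transformation $O$ of $\cH$. The exponentials $\cE(h)=\exp(\cM(h)-\|h\|^2/2)$ satisfy
\begin{equation}\label{expo}
E[Y\cE(h)]=\sum_{n\geq0}\langle f_n,h^{\otimes n}\rangle,\qquad\|\cE(h)\|_{p/(p-1)}=\exp\Big(\frac{\|h\|^2}{2(p-1)}\Big).
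\end{equation}
By hypercontractivity and contractivity of the Ornstein-Uhlenbeck semigroup, for $p\geq2$ and $0\leq r\leq1$,
\begin{equation}\label{hyper}
\|I_n(f_n)\|_p\leq(p-1)^{n/2}\|I_n(f_n)\|_2,\qquad\Big\|\sum_{n\geq0}r^nI_n(f_n)\Big\|_p\leq\|Y\|_p.
\end{equation}

\section{The equation with multiplicative noise}\label{sec-eq}

For $V\in\cD(\bR^{d+1})$, let $U_V$ be the smooth solution of
\begin{equation}\label{det}
\frac{\partial^2U}{\partial t^2}=\Delta U+VU,\qquad U(0,\cdot)=1,\quad\frac{\partial U}{\partial t}(0,\cdot)=0.
\end{equation}
The function $h_V=(2\pi)^{-(d+1)}\cF V/q$ belongs to $\cH$, and $E[X(\varphi)\cM(h_V)]=\int\varphi V$. If we multiply (\ref{ham}) by $\cE(h_V)$ and take expectations, the duality relation which defines the Skorohod integral turns (\ref{ham}) into (\ref{det}). This gives a definition which makes sense in any dimension.

\begin{definition}
{\rm A family $\{u(t,x);t\geq0,x\in\bR^d\}$ in $L^2(\Omega)$ is a {\em solution} of (\ref{ham}) if $E[u(t,x)\cE(h_V)]=U_V(t,x)$ for all $t\geq0$, $x\in\bR^d$ and $V\in\cD(\bR^{d+1})$.}
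\end{definition}

The next theorem shows that this leads to the same chaos series as the mild formulation of \cite{BS17} and \cite{CDST}; see also Remark \ref{rem-mild}.

Let $G$ be the fundamental solution of the wave equation, so that $\cF G(t,\cdot)(\xi)=\sin(t|\xi|)/|\xi|$. With $s_0=0$, $s_{n+1}=t$ and $\zeta_j=(\tau_j,\xi_j)$, define
\begin{eqnarray*}
k_n(s,\xi;t)&=&1_{\{0<s_1<\cdots<s_n<t\}}\prod_{j=1}^n\cF G(s_{j+1}-s_j,\cdot)(\xi_1+\cdots+\xi_j),\\
g_n(\zeta_1,\ldots,\zeta_n;t,x)&=&e^{-i(\xi_1+\cdots+\xi_n)\cdot x}\int_{\bR^n}e^{-i(\tau_1s_1+\cdots+\tau_ns_n)}k_n(s,\xi;t)ds.
\end{eqnarray*}
The function $g_n(\cdot;t,x)$ is bounded. We write $g_n(t)=g_n(\cdot;t,0)$ and
$$A_n(t)=n!\,\|\tilde g_n(t)\|^2\in[0,\infty].$$

\begin{theorem}\label{th-chaos}
Equation (\ref{ham}) has a solution if and only if $\sum_{n\geq1}A_n(t)<\infty$ for all $t>0$. The solution is then unique, and
\begin{equation}\label{series}
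u(t,x)=1+\sum_{n\geq1}I_n(\tilde g_n(\cdot;t,x)).
\end{equation}
\end{theorem}

\noindent{\bf Proof:} Let $U_0=1$ and $U_n(t)=\int_0^tG(t-s)*(V(s)U_{n-1}(s))ds$. Convolution with $G(t)$ and multiplication by $V(s)$ are bounded on every $L^2$-Sobolev space, locally uniformly in time. Hence the Sobolev norms of $U_n(t)$, $n\geq1$, are at most $K^n/n!$, for some $K$ independent of $n$. It follows that $U_{zV}=\sum_nz^nU_n$ pointwise, for all $z\in\bR$. Substituting $V(s,y)=\int e^{-i\tau s-i\xi\cdot y}\overline{h_V(\zeta)}\Pi(d\zeta)$, we obtain
$$U_n(t,x)=\int\tilde g_n(\cdot;t,x)\,\overline{h_V^{\otimes n}}\,d\Pi^n.$$
If $\sum_nA_n(t)<\infty$ for all $t$, then (\ref{series}) is therefore a solution, by (\ref{expo}).

Conversely, let $u$ be a solution, and let $f_n$ be the kernels of $u(t,x)$. Comparing powers of $z$ in $E[u(t,x)\cE(zh_V)]=U_{zV}(t,x)$ and polarizing, we find that
$$\int\big(f_n-\tilde g_n(\cdot;t,x)\big)\prod_{j=1}^n\overline{\cF V_j(\zeta_j)}\,d\zeta_1\ldots d\zeta_n=0$$
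for all $V_1,\ldots,V_n\in\cD(\bR^{d+1})$. Since $1/q$ is tempered, $f_n$ is a tempered distribution, by the Cauchy-Schwarz inequality. The products above span a dense subspace of the Schwartz space. So $f_n=\tilde g_n(\cdot;t,x)$, and $1+\sum_nA_n(t)=E|u(t,x)|^2<\infty$. $\Box$

\vspace{3mm}

A change of variables gives $g_n(\zeta_1,\ldots,\zeta_n;t,0)=t^{2n}g_n(t\zeta_1,\ldots,t\zeta_n;1,0)$. Hence
\begin{equation}\label{scaling}
\|g_n(t)\|^2=t^{(4-\alpha)n}\|g_n(1)\|^2,\qquad A_n(t)=t^{(4-\alpha)n}A_n(1).
\end{equation}
For this reason, it is enough to estimate averages over $t$, and these can be computed exactly. Let
$$\rho(\zeta)=\frac1{|(1+i\tau)^2+|\xi|^2|^2}=\frac1{[1+(\tau-|\xi|)^2][1+(\tau+|\xi|)^2]}.$$
For $\ell>0$ and a non-negative function $\varphi$ on $\bR^{d+1}$, set
$$T_\ell\varphi(\eta)=\ell^{-4}\int_{\bR^{d+1}}q(\zeta-\eta)\rho(\zeta/\ell)\varphi(\zeta)d\zeta.$$
Given $\lambda=(\lambda_0,\ldots,\lambda_n)\in(0,\infty)^{n+1}$, let $g_n^\lambda(t)$ be defined as $g_n(t)$, with $k_n$ replaced by
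$$k_n^\lambda=k_n\prod_{j=0}^ne^{-\lambda_j(s_{j+1}-s_j)}.$$
If all the $\lambda_j$ are equal to $\ell$, then $g_n^\lambda(t)=e^{-\ell t}g_n(t)$. Unequal values are needed only in Section \ref{sec-mom}.

\begin{lemma}\label{lem-Planch}
For any $n\geq1$ and $\lambda\in(0,\infty)^{n+1}$,
$$\int_0^\infty\|g_n^\lambda(t)\|^2dt=\frac1{2\pi}\int_{\bR}\frac{(T_{\lambda_1}\cdots T_{\lambda_n}1)(\omega,0)}{\lambda_0^2+\omega^2}\,d\omega.$$
\end{lemma}

\noindent{\bf Proof:} Fix $\zeta_1,\ldots,\zeta_n$. For $\sigma\in\bR$, let $z_j=\lambda_j+i(\sigma+\tau_{j+1}+\cdots+\tau_n)$. Integrating with respect to the gaps $s_{j+1}-s_j$, we get
\begin{equation}\label{Laplace}
\int_0^\infty e^{-i\sigma t}g_n^\lambda(t)dt=\frac1{z_0}\prod_{j=1}^n\frac1{z_j^2+|\xi_1+\cdots+\xi_j|^2}.
\end{equation}
Put $\omega=-(\sigma+\tau_1+\cdots+\tau_n)$ and $\eta_j=(\omega,0)+\zeta_1+\cdots+\zeta_j$. The squared modulus of (\ref{Laplace}) is
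$$(\lambda_0^2+\omega^2)^{-1}\prod_{j=1}^n\lambda_j^{-4}\rho(\eta_j/\lambda_j).$$
We apply Plancherel's theorem in $t$, integrate with respect to $\Pi^n$, and use $\eta_1,\ldots,\eta_n$ as new variables. All integrands are non-negative, so the order of integration is immaterial. $\Box$

\section{Existence of the solution}\label{sec-exist}

\begin{theorem}\label{th-exist}
Equation (\ref{ham}) has a solution if and only if
\begin{equation}\label{cond}
\alpha<3,\qquad\mbox{and}\qquad\alpha_0+\alpha_k<\frac52\ \mbox{ for every $k\geq1$ with $d_k=1$}.
\end{equation}
If (\ref{cond}) fails, then $A_1(t)+A_2(t)=\infty$ for every $t>0$.
\end{theorem}

\begin{remark}
{\rm For Example \ref{ex-sheet}, condition (\ref{cond}) is (\ref{cond-H}). For Example \ref{ex-Riesz}, it reads $\beta<2H_0+1$ if $d\geq2$, and $\beta<2H_0+1/2$ if $d=1$. For instance, if $d=1$ and the noise is white in space, then (\ref{ham}) has a solution if and only if $H_0>1/4$, although the additive equation has one for all $H_0\in(0,1)$.}
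\end{remark}

The sufficiency of (\ref{cond}) depends on two lemmas. Let $\bD=\{1,2,4,\ldots\}$, $D_1=\{|\zeta|\leq1\}$, and $D_N=\{N/2<|\zeta|\leq N\}$ for the other $N\in\bD$. Define
$$Q(\zeta)=\prod_{k=0}^m(1+|\zeta^{(k)}|)^{b_k}.$$

\begin{lemma}\label{lem-key}
Assume (\ref{cond}). There exists $\varepsilon>0$ such that, for all $N\in\bD$, $L\geq1$ and $\eta\in\bR^{d+1}$,
\begin{equation}\label{key}
\int_{D_N}q(\zeta-\eta)\rho(\zeta)Q(\zeta/L)d\zeta\leq CN^{-\varepsilon}Q(\eta/N).
\end{equation}
\end{lemma}

\noindent{\bf Proof:} The value of $\varepsilon\in(0,3-\alpha)$ will be decreased finitely many times.

{\em Step 1. Two inequalities between the exponents.} Let $B=\sum_{k=0}^mb_k^+$, and let $d_+$ be the total dimension of the blocks with $b_k>0$. If $d_+\leq1$, then $B<1$ because $b_k<d_k$. If $d_+\geq2$, then $B\leq\alpha-2$. In both cases,
\begin{equation}\label{B}
B<1.
\end{equation}
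Next, let $v=b_0+\sum_{k=1}^m\max(b_k,-\alpha_k)$. We claim that
\begin{equation}\label{v}
\alpha-3+v=2\alpha_0-4+\sum_{k=1}^m(2\alpha_k-d_k)^+<0.
\end{equation}
Consider the total dimension of the spatial blocks with $2\alpha_k>d_k$. If it is $0$, the expression in (\ref{v}) equals $2\alpha_0-4$. If it is $1$, the expression equals $2(\alpha_0+\alpha_k)-5$ for some $k$ with $d_k=1$. If it is at least $2$, the expression is at most $2\alpha-6$. All three numbers are negative. From (\ref{v}) and $\alpha<3$, we obtain
\begin{equation}\label{mass}
N^{-1}R^v(\log2R)^m\leq CN^{2-\alpha-\varepsilon}\quad\mbox{for }1\leq R\leq N.
\end{equation}

{\em Step 2. Rescaling.} Write $\zeta=Nx$, $\eta=Na$ and $R=N/L\leq N$, and denote the blocks of $x$ and $a$ by $x_k$ and $a_k$. If $R\leq1$, then $Q(Rx)\asymp1$ for $|x|\leq1$. So we may assume that $1\leq R\leq N$. For $|x_k|\leq1$, let
$$\psi_k(x_k)=\frac{|x_k-a_k|^{b_k}}{(1+|a_k|)^{b_k}},\qquad\varphi_k(x_k)=\psi_k(x_k)(1+R|x_k|)^{b_k},$$
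and let both functions vanish for $|x_k|>1$. Put
$$K_N(x)=\Big(1+N\Big|x_0^2-\sum_{k=1}^m|x_k|^2\Big|\Big)^{-2}.$$
We have $\rho(Nx)\leq CN^{-2}K_N(x)$ when $Nx\in D_N$. Therefore (\ref{key}) follows once we show, uniformly in $a$ and $R$, that
\begin{equation}\label{goal}
I:=\int_{D_N/N}K_N(x)\prod_{k=0}^m\varphi_k(x_k)dx\leq CN^{2-\alpha-\varepsilon}.
\end{equation}

If $b_k\geq0$ or $|a_k|\geq2$, then $\psi_k\leq C$. Otherwise $\psi_k\leq C|x_k-a_k|^{b_k}$. Thus, for a suitable $a_k'\in\{0,a_k\}$,
\begin{equation}\label{psi}
\psi_k(x_k)\leq C|x_k-a_k'|^{b_k\wedge0}\leq C\prod_{i=1}^{d_k}|x_{k,i}-a_{k,i}'|^{(b_k\wedge0)/d_k}.
\end{equation}
It follows that
\begin{equation}\label{phi}
\int\varphi_k\leq CR^{b_k^+}\qquad\mbox{and}\qquad\int\varphi_k\leq CR^{\max(b_k,-\alpha_k)}\log2R,
\end{equation}
where the second bound uses Lemma \ref{lem-A1} when $b_k<0$. This settles the case $N=1$, and we now assume that $N\geq2$.

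If $|x|>1/2$ and $|x_0|<1/4$, then $K_N(x)\leq CN^{-2}$. By (\ref{phi}) and (\ref{B}), this region contributes at most $CN^{-2}R^B\leq CN^{-1}$ to $I$, which is within the bound (\ref{goal}). The remaining part of $I$ is at most $CI'$, where
$$I'=R^{b_0}\int_{|x_0|\geq1/4}K_N(x)\psi_0(x_0)\prod_{k=1}^m\varphi_k(x_k)dx.$$

{\em Step 3. The case $\alpha_0\geq1$.} Here $\psi_0$ is bounded, so the integral with respect to $x_0$ is at most $CN^{-1}$. By (\ref{phi}), $I'\leq CN^{-1}R^v(\log2R)^m$, and (\ref{mass}) gives (\ref{goal}).

{\em Step 4. The case $\alpha_0<1$.} We first estimate
$$J=\int_{|x_0|\geq1/4}K_N(x)\prod_{k=0}^m\psi_k(x_k)dx.$$
We use (\ref{psi}) and apply Lemma \ref{lem-A2} to the $d+1$ scalar coordinates. The time coordinate admits any exponent smaller than $\alpha_0$. Each coordinate of the block $k\geq1$ admits any exponent smaller than $(\alpha_k\wedge d_k)/(2d_k)$. Since $b_0<0$, we have $\sum_{k\geq1}\alpha_k\wedge d_k=\alpha-\alpha_0-B$. Hence $J\leq C_\gamma N^{-\gamma}$ whenever
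$$0\leq\gamma<\min\Big\{1,\ \alpha_0+\frac{\alpha-\alpha_0-B}2\Big\}.$$
This minimum exceeds $\alpha-2$, because $\alpha<3$ and $\alpha-\alpha_0+B<4$. Therefore
\begin{equation}\label{J}
J\leq CN^{2-\alpha-\varepsilon}.
\end{equation}
Since $I'\leq CR^{b_0+B}J$, the proof is complete if $b_0+B\leq0$.

Suppose that $b_0+B>0$. Then $d_+\neq0$, and $0<b_0+B\leq\alpha-1-d_+$ forces $d_+=1$. We may thus assume that $d_1=1$, $b_1>0$, and $b_k\leq0$ for $k\geq2$. In this situation $\alpha_0+\alpha_1>2$, $\varphi_k\leq\psi_k$ for $k\geq2$, and
$$\varphi_1(x_1)\leq C\psi_1(x_1)+CR^{b_1}|x_1|^{b_1}1_{\{|x_1|\leq1\}}.$$
The first term contributes at most $CJ$ to $I'$. For the second term, note that $\alpha_0+\alpha_1/2>1$. Choose $\gamma_0\in[0,\alpha_0)$ and $\gamma_1\in[0,\alpha_1/2)$ with $\gamma_0+\gamma_1=1$. By Lemma \ref{lem-A2},
$$\int_{|x_0|\geq1/4}\int_{|x_1|\leq1}K_N(x)\psi_0(x_0)|x_1|^{b_1}dx_1dx_0\leq CN^{-1},$$
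uniformly in $x_2,\ldots,x_m$. Integrating these variables with (\ref{phi}), we find that the second term contributes at most $CN^{-1}R^v(\log2R)^m$. Now (\ref{goal}) follows from (\ref{J}) and (\ref{mass}). $\Box$

\begin{lemma}\label{lem-iter}
Assume (\ref{cond}), and let $b=\sum_{k=0}^m|b_k|$. For all $n\geq1$ and $\lambda\in(0,\infty)^{n+1}$,
$$\int_0^\infty\|g_n^\lambda(t)\|^2dt\leq\frac{C^n}{\lambda_0}\prod_{j=1}^n\lambda_j^{\alpha-4}\max\Big(\frac{\lambda_j}{\lambda_{j-1}},\frac{\lambda_{j-1}}{\lambda_j}\Big)^b.$$
\end{lemma}

\noindent{\bf Proof:} With $\varepsilon$ as in Lemma \ref{lem-key}, define the weight
$$w(\eta)=\sum_{L\in\bD}L^{-\varepsilon}Q(\eta/L).$$
Multiplying (\ref{key}) by $L^{-\varepsilon}$ and summing over $L$ and $N$ gives $T_1w\leq Cw$. Letting $L\to\infty$ in (\ref{key}), with Fatou's lemma, and summing over $N$ gives $T_11\leq Cw$. By scaling, the functions $w_\ell=w(\cdot/\ell)$ satisfy
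$$T_\ell1+T_\ell w_\ell\leq C\ell^{\alpha-4}w_\ell.$$
The definition of $Q$ also gives $w_\ell\leq\max(\ell/\ell',\ell'/\ell)^bw_{\ell'}$. We use these two inequalities alternately in Lemma \ref{lem-Planch}, starting with $T_{\lambda_n}1$. The integral which remains is
$$\int_{\bR}\frac{w_{\lambda_0}(\omega,0)}{\lambda_0^2+\omega^2}d\omega\leq\frac C{\lambda_0}\int_{\bR}\frac{(1+|\omega|)^{b_0^+}}{1+\omega^2}d\omega,$$
and the last integral is finite since $b_0<1$. $\Box$

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{th-exist}:} {\em (a) Sufficiency.} We apply Lemma \ref{lem-iter} with all $\lambda_j=n$, and restrict the integral to $[1/2,1]$. By (\ref{scaling}),
\begin{equation}\label{gn}
\|g_n(1)\|^2\leq C^nn^{-(4-\alpha)n}.
\end{equation}
Since $\|\tilde g_n\|\leq\|g_n\|$ and $\alpha<3$,
\begin{equation}\label{sum}
\sum_{n\geq1}A_n(t)\leq\sum_{n\geq1}n!\,\|g_n(t)\|^2\leq\sum_{n\geq1}(Ct^{4-\alpha})^nn^{-(3-\alpha)n}<\infty.
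\end{equation}
Theorem \ref{th-chaos} gives the solution.

{\em (b) Necessity of $\alpha<3$.} This is contained in \cite{B11}, and we recall the reason. Fix $t>0$. If $|\tau-|\xi||\leq1/t$ and $|\xi|$ is large, then
$$|g_1(\zeta;t,0)|=\frac1{2|\xi|}\Big|\int_0^t\big(e^{i(\tau+|\xi|)r}-e^{i(\tau-|\xi|)r}\big)dr\Big|\geq\frac t{4|\xi|}.$$
So $A_1(t)<\infty$ implies $\int_{|\xi|\geq1}|\xi|^{\alpha_0-3}\mu(d\xi)<\infty$, that is, $\alpha<3$.

{\em (c) Necessity of the second condition.} Assume that $\alpha<3$, $d_1=1$ and $\alpha_0+\alpha_1\geq5/2$. Let $z=1+i\sigma$. By (\ref{Laplace}),
$$2\int_0^\infty e^{-zt}\tilde g_2(t)dt=\frac{W_1^{-1}+W_2^{-1}}{(z+i\tau_1+i\tau_2)(z^2+|\xi_1+\xi_2|^2)},$$
where $W_1=(z+i\tau_2)^2+|\xi_1|^2$ and $W_2=(z+i\tau_1)^2+|\xi_2|^2$. We must exclude a cancellation in the numerator. Consider the region
$$|\sigma|\leq1,\quad|\zeta_1+\zeta_2|\leq1,\quad5\leq\tau_1-|\xi_1|\leq6,\quad\xi_1=(r,y)\in[2,\infty)\times[2,3]^{d-1}.$$
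There the denominator is bounded. Each $W_j$ has the form $(1+i\omega)^2+\nu^2$ with $\nu\geq0$, $3\leq|\omega|-\nu\leq8$ and $r\leq|\omega|\leq Cr$. Hence ${\rm Re}\,W_j\leq-r$ and $|W_j|\leq Cr$. Consequently ${\rm Re}(W_j^{-1})\leq-c/r$ for both $j=1$ and $j=2$. Moreover, $q(\zeta_1)q(\zeta_2)\asymp r^{2(\alpha_0+\alpha_1-2)}$ in this region. By Plancherel's theorem,
$$\int_0^\infty e^{-2t}A_2(t)dt\geq c\int_2^\infty r^{2(\alpha_0+\alpha_1)-6}dr=\infty.$$
In view of (\ref{scaling}), $A_2(t)=\infty$ for all $t>0$. $\Box$

\begin{remark}\label{rem-mild}
{\rm The solution satisfies the usual mild equation. Indeed, by (\ref{sum}), the series
$$Y=\sum_{n\geq0}(I_n\otimes{\rm Id})\,g_{n+1}(\cdot;t,x)$$
converges in $L^2(\Omega;\cH)$. It is the Fourier transform of $1_{[0,t]}G(t-\cdot,x-\cdot)u$, the product being formed chaos by chaos as in \cite{BS17}. By (\ref{sum}) and the chaos description of the Skorohod integral $\delta$ (Proposition 1.3.7 of \cite{N06}), $Y\in{\rm Dom}\,\delta$ and $u(t,x)=1+\delta(Y)$.}
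\end{remark}

\section{Moments of the solution}\label{sec-mom}

In this section (\ref{cond}) is in force, and
$$\kappa=3-\alpha+(\alpha_0\wedge1).$$

\begin{theorem}\label{th-mom}
The solution has finite moments of all orders. There exist $c,C,\Lambda_0>0$ such that, for all $x\in\bR^d$, $p\geq2$ and $t>0$ with $\Lambda:=pt^{4-\alpha}\geq\Lambda_0$,
$$\exp(c\,p\,\Lambda^{1/\kappa})\leq E|u(t,x)|^p\leq\exp(C\,p\,\Lambda^{1/\kappa}).$$
\end{theorem}

\begin{remark}
{\rm With $\beta=\alpha-\alpha_0$, we have $\kappa=4-\alpha$ if $H_0\leq1/2$, and $\kappa=3-\beta$ if $H_0\geq1/2$. This gives (\ref{mom-intro}). In both cases the exponent grows faster than linearly in $p$, so the solution is intermittent.}
\end{remark}

For the upper bound, we have to recover part or all of the factor $n!$ which was lost in (\ref{sum}).

\begin{lemma}\label{lem-An}
For all $n\geq1$, $A_n(1)\leq C^nn^{-\kappa n}$.
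\end{lemma}

\noindent{\bf Proof:} For a function $k(s,\xi)$, we write $\|k\|$ for the $L^2(\Pi^n)$-norm of its Fourier transform in $s=(s_1,\ldots,s_n)$. For a permutation $\sigma$, let $k^\sigma$ be obtained by permuting the pairs $(s_j,\xi_j)$. With $k=k_n(\cdot,\cdot;t)$,
$$A_n(t)=\frac1{n!}\Big\|\sum_\sigma k^\sigma\Big\|^2.$$
The functions $k^\sigma$ vanish outside pairwise disjoint open simplices in the variable $s$.

{\em (i) Assume $\alpha_0\geq1$.} If $\alpha_0=1$, the $k^\sigma$ are orthogonal, and $A_n(t)=\|k\|^2$. If $1<\alpha_0<2$, then $|\tau|^{\alpha_0-1}$ is a constant multiple of $\int_{\bR}|e^{i\tau h}-1|^2|h|^{-\alpha_0}dh$. Hence, for some $c_0>0$ and any bounded function $f(s,\xi)$ with bounded support in $s$,
$$\|f\|^2=c_0^n\iiint|\Delta_hf(s,\xi)|^2\prod_{j=1}^n|h_j|^{-\alpha_0}\,ds\,dh\,\mu^n(d\xi).$$
Here $\Delta_hf(s,\xi)$ is the alternating sum of the values of $f(\cdot,\xi)$ at the $2^n$ corners of the box with opposite corners $s$ and $s+h$. Each corner lies in at most one simplex. So for fixed $(s,h,\xi)$, at most $2^n$ of the numbers $\Delta_hk^\sigma(s,\xi)$ are non-zero. By the Cauchy-Schwarz inequality,
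$$\Big\|\sum_\sigma k^\sigma\Big\|^2\leq2^n\sum_\sigma\|k^\sigma\|^2=2^nn!\,\|k\|^2.$$
In both cases $A_n(1)\leq2^n\|g_n(1)\|^2$, and (\ref{gn}) gives the result.

{\em (ii) Assume $\alpha_0<1$.} Let $1/2\leq t\leq1$, and divide $(0,1]$ into the intervals $J_r=((r-1)/n,r/n]$. For $l\in\{1,\ldots,n\}^n$, let $\chi_l$ be the indicator of $J_{l_1}\times\cdots\times J_{l_n}$. Let $n_r$ be the number of indices $j$ with $l_j=r$, and put $S(l)=\prod_rn_r!$. Products over $r$ are taken over the indices with $n_r\geq1$.

Applying Lemma \ref{lem-B}.(i) in each time variable, we get
$$A_n(t)\leq\frac{(Cn^{1-\alpha_0})^n}{n!}\sum_l\Big\|\chi_l\sum_\sigma k^\sigma\Big\|^2.$$
The summand is invariant under rearrangements of $l$, and a non-decreasing $l$ has $n!/S(l)$ distinct rearrangements. For such an $l$, the function $\chi_lk^\sigma$ vanishes unless $\sigma$ is one of the $S(l)$ permutations which fix $l$, in which case it equals $(\chi_lk)^\sigma$. Therefore
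\begin{equation}\label{cells}
A_n(t)\leq(Cn^{1-\alpha_0})^n\sum_{l_1\leq\cdots\leq l_n}S(l)\,\|\chi_lk\|^2.
\end{equation}
This sum has at most $4^n$ terms.

Fix a non-decreasing $l$. Let $\lambda_j=nn_r$ if $1\leq j<n$ and $l_j=l_{j+1}=r$, and let $\lambda_j=n$ for all other $j\in\{0,\ldots,n\}$. Denote by $s_r'$ and $s_r''$ the first and the last of the variables $s_j$ with $l_j=r$, and by $t_r$ the left endpoint of $J_r$. Then
$$\chi_lk=k_n^\lambda\,e^{nt}\chi_l\prod_re^{n(n_r-1)(s_r''-t_r)}e^{-n(n_r-1)(s_r'-t_r)}.$$
The factor which multiplies $k_n^\lambda$ is a product of functions of one time variable, each of them positive and monotone on an interval and zero outside it. The product of their suprema is at most $e^{2n}$. By Lemma \ref{lem-B}.(ii), $\|\chi_lk\|\leq C^n\|g_n^\lambda(t)\|$. Lemma \ref{lem-iter} now gives
$$\int_{1/2}^1\|\chi_lk\|^2dt\leq C^nn^{-(4-\alpha)n}\prod_rn_r^{-(4-\alpha)(n_r-1)}n_r^{2b}\leq\frac{C^nn^{-(4-\alpha)n}}{S(l)}.$$
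In the last step we used $4-\alpha>1$, $n_r!\leq n_r^{n_r-1}$ and $\prod_rn_r\leq2^n$. We integrate (\ref{cells}) over $[1/2,1]$ and use (\ref{scaling}), to obtain
$$A_n(1)\leq C^nn^{(1-\alpha_0)n}n^{-(4-\alpha)n}=C^nn^{-\kappa n}.\qquad\Box$$

For the lower bound, we look for a potential $V$ which makes $U_V$ grow exponentially, with $\|h_V\|$ as small as possible. Keeping a potential constant for a time $T$ costs $\|h_V\|^2\asymp T^{\alpha_0}$. When $\alpha_0>1$, it is cheaper to let it oscillate with zero mean.

\begin{lemma}\label{lem-pot}
There exists $\theta>0$ with the following property. For every $T\geq1$, there is $V\in\cD(\bR^{d+1})$ such that
$$\|h_V\|^2\leq CT^{\alpha_0\wedge1}\qquad\mbox{and}\qquad\sup_{[0,T]\times\bR^d}|U_V|\geq ce^{\theta T}.$$
\end{lemma}

\noindent{\bf Proof:} Choose $F\in\cD(\bR^d)$ such that $V_0=(|\nabla F|^2-F^2)/2$ is positive somewhere. After multiplying $F$ by a large constant, the quadratic form of $-\Delta-V_0$ takes a negative value. The bottom of the spectrum is then an eigenvalue $-\theta^2<0$, with a smooth and strictly positive eigenfunction $\phi\in L^2(\bR^d)$ (see Chapter 11 of \cite{LL01}). Since $\phi=(\theta^2-\Delta)^{-1}(V_0\phi)$, both $\phi$ and $\Delta\phi$ are integrable.

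If $\alpha_0\leq1$, let $\Psi(s,y)=e^{-\theta s}\phi(y)$ and $W(s,y)=V_0(y)$. If $\alpha_0>1$, let
\begin{eqnarray*}
\Psi(s,y)&=&\phi(y)\exp\{-\theta s+F(y)\cos s\},\\
W(s,y)&=&2\theta F\sin s-\Big(F+\Delta F+\frac{2\nabla F\cdot\nabla\phi}{\phi}\Big)\cos s-\frac{F^2+|\nabla F|^2}2\cos2s.
\end{eqnarray*}
In both cases, differentiation and the identity $\Delta\phi=(\theta^2-V_0)\phi$ show that
$$\partial_s^2\Psi=\Delta\Psi+W\Psi.$$
In the second case, the part of $(\partial_s^2\Psi-\Delta\Psi)/\Psi$ which does not depend on $s$ is $V_0+(F^2-|\nabla F|^2)/2=0$. This is the reason for our choice of $V_0$.

Fix $\chi\in\cD(\bR)$ equal to $1$ on $[0,1]$, and set $V(s,y)=\chi(s/T)W(s,y)$. The function $W$ is a finite sum of terms $e^{ijs}W_j(y)$, with $W_j$ smooth and compactly supported. Hence
$$\|h_V\|^2\leq C\sum_j\int_{\bR}T^2|\cF\chi(T(\tau-j))|^2|\tau|^{1-\alpha_0}d\tau.$$
If $\alpha_0\leq1$, only $j=0$ occurs, and the integral equals $CT^{\alpha_0}$. If $\alpha_0>1$, only $j=\pm1,\pm2$ occur. The region $|\tau|\geq1/2$ then contributes at most $CT$. The region $|\tau|\leq1/2$ contributes at most $C$, since $\cF\chi$ decays rapidly and $\alpha_0<2$. This proves the first inequality.

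Let $U=U_V$. By finite speed of propagation, $U-1$ has compact support in $[0,T]\times\bR^d$. The Wronskian
$$Z=\int_{\bR^d}(\Psi\,\partial_sU-U\,\partial_s\Psi)dy$$
is constant on $[0,T]$, because its derivative is $\int(\Psi\Delta U-U\Delta\Psi)dy=-\int\Delta\Psi\,dy=0$. Its value is $Z=\theta\int\Psi(0,y)dy>0$, which does not depend on $T$. On the other hand,
$$Z=\frac d{ds}\int_{\bR^d}U\Psi\,dy-2\int_{\bR^d}U\,\partial_s\Psi\,dy.$$
We integrate this over $[T-1,T]$. Since $\int(|\Psi|+|\partial_s\Psi|)dy\leq Ce^{-\theta s}$, we obtain $Z\leq Ce^{-\theta T}\sup_{[0,T]\times\bR^d}|U|$. $\Box$

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{th-mom}:} {\em (a) The upper bound.} By (\ref{hyper}), (\ref{scaling}) and Lemma \ref{lem-An}, for any $p\geq2$ and $t>0$,
$$\|u(t,x)\|_p\leq1+\sum_{n\geq1}(C\Lambda)^{n/2}n^{-\kappa n/2}=1+\sum_{n\geq1}2^{-n}\Big(\frac yn\Big)^{\kappa n/2},$$
where $y=(4C\Lambda)^{1/\kappa}$. Since $(y/n)^n\leq e^y$, the right-hand side is at most $1+e^{\kappa y/2}$. This proves that all moments are finite, and gives the upper bound for $\Lambda\geq1$.

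{\em (b) The lower bound.} The maps $h\mapsto e^{-i\xi\cdot y}h$ and $h\mapsto s^{\alpha/2}h(s\,\cdot)$ are orthogonal transformations of $\cH$. So $u(s,y)$ has the same law as
$$1+\sum_{n\geq1}s^{(4-\alpha)n/2}I_n(\tilde g_n(1)).$$
By (\ref{hyper}), $\|u(s,y)\|_p\leq\|u(t,x)\|_p$ for $0\leq s\leq t$ and all $x,y$. The definition of a solution, H\"older's inequality and (\ref{expo}) then give, for every $V\in\cD(\bR^{d+1})$,
\begin{equation}\label{shift}
\sup_{[0,t]\times\bR^d}|U_V|\leq\|u(t,x)\|_p\exp(\|h_V\|^2/p).
\end{equation}

Let $T\geq1$, and let $V$ be given by Lemma \ref{lem-pot}. Put $\ell=T/t$ and $V'(s,y)=\ell^2V(\ell s,\ell y)$. Then
$$U_{V'}(s,y)=U_V(\ell s,\ell y),\qquad\|h_{V'}\|^2=\ell^{4-\alpha}\|h_V\|^2\leq C\,\frac{T^{1+\kappa}}{t^{4-\alpha}}.$$
Applying (\ref{shift}) to $V'$, we get
$$\log\|u(t,x)\|_p\geq\theta T-C_1-C_1T^{1+\kappa}/\Lambda$$
for a constant $C_1$. Choose $T=(\theta\Lambda/(2C_1))^{1/\kappa}$. If $\Lambda_0$ is large enough, then $T\geq1$ and the right-hand side is at least $\theta T/4=c\Lambda^{1/\kappa}$. $\Box$

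\appendix

\section{Two integral estimates}

\begin{lemma}\label{lem-A1}
Let $-n<b<0$. For all $a\in\bR^n$ and $R\geq1$,
$$\int_{|x|\leq1}|x-a|^b(1+R|x|)^bdx\leq CR^{\max(b,-n-b)}\log2R,$$
where $C$ depends only on $n$ and $b$.
\end{lemma}

\noindent{\bf Proof:} By the Hardy-Littlewood rearrangement inequality, the integral is largest for $a=0$. In that case it is at most
$$C\int_0^{1/R}r^{n+b-1}dr+CR^b\int_{1/R}^1r^{n+2b-1}dr,$$
and both terms satisfy the stated bound. $\Box$

\vspace{3mm}

For a function $\psi\geq0$ which vanishes outside $[-1,1]$, and for $0\leq\gamma<1$, let $[\psi]_\gamma$ be the norm of $|y|^{-\gamma}\psi(y)$ in $L^{1/(1-\gamma)}(\bR)$.

\begin{lemma}\label{lem-A2}
(i) Let $\gamma_0,\ldots,\gamma_n\in[0,1)$ have sum $\gamma\leq1$. For all $N\geq1$ and $z\in\bR$,
$$\int_{\bR^{n+1}}\frac{\psi_0(y_0)\cdots\psi_n(y_n)}{(1+N|y_0^2-y_1^2-\cdots-y_n^2-z|)^2}\,dy\leq CN^{-\gamma}\prod_{i=0}^n[\psi_i]_{\gamma_i},$$
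where $C$ depends only on $n$.

(ii) In each of the following cases, $[\psi]_\gamma$ is bounded uniformly in $a\in\bR$:
\begin{itemize}
\item $\psi(y)=|y-a|^b1_{\{|y|\leq1\}}$, with $-1<b\leq0$ and $\gamma<(1+b)/2$;
\item $\psi(y)=|y|^b1_{\{|y|\leq1\}}$, with $0<b<1$ and $\gamma<(1+b)/2$;
\item $\psi(y)=|y-a|^b1_{\{1/4\leq|y|\leq1\}}$, with $-1<b\leq0$ and $\gamma<1+b$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} (i) The image of the measure $\psi_i(y)dy$ under $y\mapsto y^2$ has density
$$f_i(s)=\frac{\psi_i(\sqrt s)+\psi_i(-\sqrt s)}{2\sqrt s},\quad s>0.$$
The substitution $s=y^2$ shows that the norm of $f_i$ in $L^{1/(1-\gamma_i)}$ is at most $2[\psi_i]_{\gamma_i}$. The integral equals $\int(1+N|s-z|)^{-2}f(s)ds$, where $f$ is the convolution of $f_0$ with the reflections of $f_1,\ldots,f_n$. By Young's inequality, the norm of $f$ in $L^{1/(1-\gamma)}$ is at most $C\prod_i[\psi_i]_{\gamma_i}$. The norm of $(1+N|\cdot-z|)^{-2}$ in $L^{1/\gamma}$ is at most $2N^{-\gamma}$, and H\"older's inequality completes the proof.

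(ii) The function $|y|^{-r}$ belongs to $L^{1/(1-\gamma)}[-1,1]$ if $r<1-\gamma$. For $r\geq0$, the same holds for its translates, uniformly. This covers the last two cases. In the first case, we use
$$|y|^{-\gamma}|y-a|^b\leq|y|^{b-\gamma}+|y-a|^{b-\gamma}$$
and $\gamma-b<1-\gamma$. $\Box$

\section{The temporal norm in the case $H_0>1/2$}

Let $0<\alpha_0<1$. For a bounded complex-valued function $\varphi$ with bounded support, let
$$|\varphi|_*^2=\int_{\bR}|\cF\varphi(\tau)|^2|\tau|^{\alpha_0-1}d\tau=c\iint\varphi(s)\overline{\varphi(s')}|s-s'|^{-\alpha_0}ds\,ds'.$$
The next lemma can be applied to each variable of a function of several variables, after taking the Fourier transform in the other ones.

\begin{lemma}\label{lem-B}
(i) If $\varphi$ vanishes outside $(0,1]$, and $J_r=((r-1)/n,r/n]$, then
$$|\varphi|_*^2\leq Cn^{1-\alpha_0}\sum_{r=1}^n|\varphi1_{J_r}|_*^2.$$
(ii) If $f\geq0$ is monotone on an interval and vanishes outside it, then $|f\varphi|_*\leq C(\sup f)|\varphi|_*$.
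\end{lemma}

\noindent{\bf Proof:} (i) Let $\varphi_r=\varphi1_{J_r}$. Since $\sum_{j=0}^n(1+j)^{-\alpha_0}\leq Cn^{1-\alpha_0}$, it suffices to show that
$$|\langle\varphi_r,\varphi_{r'}\rangle_*|\leq C(1+|r-r'|)^{-\alpha_0}|\varphi_r|_*|\varphi_{r'}|_*.$$
For $|r-r'|\leq1$, this is the Cauchy-Schwarz inequality. Let $|r-r'|\geq2$. The inequality is invariant under dilations, so we may assume that the intervals have length one. Let $\chi_r$ be translates of a fixed smooth function, with $\chi_r=1$ on $J_r$ and $\chi_r=0$ at distance more than $1/4$ from $J_r$. The kernel
$$K(s,s')=\chi_r(s)\chi_{r'}(s')|s-s'|^{-\alpha_0}$$
and its derivatives $\partial_sK$, $\partial_{s'}K$, $\partial_s\partial_{s'}K$ have $L^2$-norms at most $C|r-r'|^{-\alpha_0}$. Hence
$$|\langle\varphi_r,\varphi_{r'}\rangle_*|\leq C|r-r'|^{-\alpha_0}\|\varphi_r\|_{H^{-1}(\bR)}\|\varphi_{r'}\|_{H^{-1}(\bR)}.$$
Finally, $\|\cdot\|_{H^{-1}(\bR)}\leq C|\cdot|_*$, because $(1+\tau^2)^{-1}\leq|\tau|^{\alpha_0-1}$.

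(ii) The Hilbert transform is bounded on $L^2(|\tau|^bd\tau)$ for $-1<b<1$ (see Chapter V of \cite{S93}). Hence multiplication by $1_{(0,\infty)}$ is bounded for $|\cdot|_*$. By translation invariance, so is multiplication by the indicator of any interval, with a uniform constant. We conclude by writing $f=\int_0^{\sup f}1_{\{f>a\}}da$, where each set $\{f>a\}$ is an interval. $\Box$

\end{document}
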